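\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\square$\medskip}

\def\S{{\bf S}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{\textbf{Cyclic presentations for strongly-cyclic branched
coverings of $\mathbf{(1,1)}$-knots, by lifting handles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cattabriga and
Mulazzani: the fundamental group of an $n$-fold strongly-cyclic
branched covering of a $(1,1)$-knot has a cyclic presentation coming
from a genus $n$ Heegaard splitting. Each solid torus of the
$(1,1)$-decomposition is a ball with one handle. The ball lifts to a
ball, and the handle lifts to $n$ cyclically permuted handles. This
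one observation supplies the splitting, the generators and the
relators. No loop has to be chosen, corrected by the monodromy, or
shown to lift to a basis.
\end{abstract}

\section{Introduction and preliminaries}

A Heegaard diagram of a closed orientable 3-manifold determines a
balanced presentation of its fundamental group, and presentations of
this kind are called {\it geometric}. It is natural to ask when a
cyclic symmetry of the manifold can be seen in such a presentation.

Let $\theta_n$ be the automorphism of the free group on
$x_1,\ldots,x_n$ that raises each subscript by one (subscripts are
always taken mod $n$). A word $w$ defines the {\it cyclic
presentation}
$$G_n(w)=\langle x_1,\ldots,x_n\mid
w,\theta_n(w),\ldots,\theta_n^{n-1}(w)\rangle .$$
Two familiar families of geometric examples are:
\begin{itemize}
\item[(i)] the Fibonacci groups $G_n(x_1^{-1}x_2^2x_3^{-1}x_2)$, which
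come from the cyclic branched coverings of the figure-eight knot (see
\cite{HKM});
\item[(ii)] the Sieradski groups $G_n(x_1x_3x_2^{-1})$, which come
from those of the trefoil (see \cite{CHK}).
\end{itemize}
Dunwoody \cite{Du} constructed a large family of cyclically symmetric
diagrams, and Grasselli and Mulazzani \cite{GM} identified the
resulting manifolds as cyclic branched coverings of $(1,1)$-knots.

These knots are defined as follows. An arc $A$ properly embedded in a
solid torus $T$ is {\it trivial\/} if there is a disk $D\subset T$
whose boundary consists of $A$ and the arc $D\cap\partial T$. A knot
$K$ in a 3-manifold $N$ is a {\it $(1,1)$-knot\/} if $N$ has a genus
one Heegaard splitting
$$(N,K)=(T,A)\cup(T',A')$$
in which both arcs are trivial. Thus $N$ is a lens space, with $\S^3$
and $\S^1\times\S^2$ allowed. All embeddings are assumed tame.

The main theorem of Cattabriga and Mulazzani \cite[Theorem 5]{CM1},
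which first appeared in \cite{Mu}, provides a geometric cyclic
presentation for every strongly-cyclic branched covering of such a
knot. It was extended to $(g,1)$-knots in \cite{CMV}, and \cite{CM2}
builds on it to show that these coverings are Dunwoody manifolds. The
proofs in \cite{Mu,CM1,CMV} follow the same plan:
\begin{itemize}
\item[(a)] the preimages of $T$ and $T'$ are handlebodies;
\item[(b)] a loop generating $\pi_1(T)$ is multiplied by a power of a
meridian of $A$, so that its monodromy vanishes;
\item[(c)] the lifts of the new loop, joined to a common base point,
generate the group of the first handlebody;
\item[(d)] the lifts of a meridian disk of $T'$ form a complete system
for the second handlebody.
\end{itemize}
Steps (a), (c) and (d) are stated there without proof, and (c) depends
on choosing the loop well (see Remark 1 in Section 4).

In this paper we treat the two solid tori alike, and we let the
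generators be handles instead of loops. Steps (b) and (c) then
disappear, while (a) and (d) become a single statement, which we prove
in Section 3 after a standard normalization in Section 2. The theorem
follows at once in Section 4. Its proof uses only the coverings of a
ball and of a circle. It does not involve the homology or the group of
the knot complement, values of the monodromy, or any computation in a
free group.

The splitting is the same as in \cite{CM1}, and the ingredients, in
particular the model $z\mapsto z^n$ (see \cite{Ro}), are classical.
Lifting Heegaard splittings to branched coverings goes back at least to
Birman and Hilden \cite{BH}. The constructions closest to ours were
made for knots in $\S^3$, for use in knot Floer homology. Grigsby
\cite[\S2.2]{Gr} lifts the handles of the knot exterior, cancels the
extra 0-handles and fills the knot back in. Levine \cite[\S3]{Le} pulls
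back a Morse function adapted to the knot. Proposition \ref{lift} is an
elementary counterpart of Levine's construction. It needs no
cancellation and no Morse function, so the critical points on the knot,
where $|z|^2+t^2$ pulls back to the degenerate $|z|^{2n}+t^2$, do not
have to be discussed.

\section{$\mathbf{(1,1)}$-knots and handles}

Let $I=[0,1]$ and let $D^2\subset\mathbb C$ be the unit disk. A {\it
handle\/} on a ball is a copy of $D^2\times I$ attached to the boundary
of the ball along $D^2\times\partial I$. Its {\it cocore\/} is
$D^2\times\{1/2\}$, and the factor $I$ gives it a direction.

We recall how a genus $n$ Heegaard splitting $M=Y\cup Y'$ induces a
presentation (see \cite{He}). Write each of $Y$ and $Y'$ as a ball with
$n$ handles. Let $E_1,\ldots,E_n$ be the cocores in $Y$, and let
$c_1,\ldots,c_n$ be the boundaries of the cocores in $Y'$, in general
position. Give each $c_k$ an orientation and a starting point. Going
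once around $c_k$, write $x_i$ or $x_i^{-1}$ whenever $E_i$ is crossed
with or against the direction of its handle. If $r_k$ is the resulting
word, the {\it induced presentation\/} is
\begin{equation}\label{induced}
\pi_1(M)=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_n\rangle .
\end{equation}

Each half of a $(1,1)$-decomposition has the following standard form.

\begin{proposition}\label{form}
If $A$ is a trivial arc in a solid torus $T$, then $T$ is a ball $B$
with one handle $H$, where $H\cap A=\emptyset$ and
$(B,A)\cong(D^2\times I,\{0\}\times I)$.
\end{proposition}
\begin{proof}
The disk $D$ of the definition meets $\partial T$ in a single arc, so
an isotopy of $T$ shrinks it into a small neighborhood of a boundary
point. Hence some meridian disk of $T$ misses $D$. Let $H$ be a thin
product neighborhood of that meridian disk, and let $B$ be the closure
of $T-H$. Then $B$ is a ball containing $D$, so $A$ is unknotted in
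$B$.
\end{proof}

\section{Strongly-cyclic branched coverings of a solid torus}

Let $f:M\to N$ be an $n$-fold cyclic covering of closed orientable
3-manifolds, branched over a $(1,1)$-knot $K$. Over $N-K$ it is an
ordinary regular covering, whose group of covering transformations is
cyclic of order $n$. Let $\Psi$ be a generator of this group. Following
\cite{Mu,CM1}, we call $f$ {\it strongly-cyclic\/} when $K$ has
branching index $n$. That is, each point of $K$ has a single preimage
or, equivalently, a meridian of $K$ has connected preimage.

\begin{proposition}\label{lift}
Let $f$ be strongly-cyclic, and write $T=B\cup H$ as in Proposition
\ref{form}. Then $f^{-1}(T)$ is a ball with $n$ handles
$H_1,\ldots,H_n$. Each $H_i$ is mapped homeomorphically onto $H$ by
$f$, and $\Psi(H_i)=H_{i+1}$.
\end{proposition}
\begin{proof}
Since $H$ is simply connected and misses $K$, its preimage consists of
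$n$ disjoint copies of $H$, permuted cyclically by $\Psi$. Each copy
meets $f^{-1}(B)$ exactly in its two end disks, which lie over
$\partial B$. So it is enough to show that $f^{-1}(B)$ is a ball.

Identify $(B,A)$ with $(D^2\times I,\{0\}\times I)$. The space $B-A$
deformation retracts to a meridian, so it has only one connected
$n$-fold covering, namely $p(z,t)=(z^n,t)$. As $f^{-1}(B-A)$ is
connected, there is a homeomorphism $h:f^{-1}(B-A)\to B-A$ with
$f=p\circ h$. Since $f$ is one-to-one over $A$, setting $h=f$ there
extends $h$ to a bijection $f^{-1}(B)\to B$, still with $f=p\circ h$.
The extension is continuous, because $z^n\to0$ forces $z\to0$. By
compactness it is a homeomorphism.
\end{proof}

\section{Cyclic presentations of the fundamental groups}

\begin{theorem}[\cite{Mu,CM1}]\label{main}
If $M$ is an $n$-fold strongly-cyclic branched covering of a
$(1,1)$-knot, then $M$ has a Heegaard splitting of genus $n$ that
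induces a cyclic presentation of $\pi_1(M)$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{lift} to both $T=B\cup H$ and $T'=B'\cup H'$. It
shows that $Y=f^{-1}(T)$ and $Y'=f^{-1}(T')$ are balls with $n$
handles. They meet along their common boundary $f^{-1}(\partial T)$, so
they form a genus $n$ Heegaard splitting of $M$.

Let $E$ be the cocore of $H$, and let $c$ be the boundary of the cocore
of $H'$, in general position. Their lifts are the disks $E_i$ and the
curves $c_k$ used to read off (\ref{induced}). Fix a direction for $H$,
and an orientation and a starting point for $c$, and lift these choices
by $f$. Since $f\circ\Psi=f$, the map $\Psi$ carries $E_i$ to $E_{i+1}$
and $c_k$ to $c_{k+1}$, respecting all the choices. It therefore takes
the successive crossings of $c_k$ to those of $c_{k+1}$, keeping each
sign and raising each subscript by one. Hence $r_{k+1}=\theta_n(r_k)$,
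and (\ref{induced}) is $G_n(r_1)$.
\end{proof}

Torus knots and 2-bridge knots are $(1,1)$-knots (see \cite{MS}), and a
cyclic branched covering of a knot in $\S^3$ is always strongly-cyclic.
So we recover \cite[Corollary 6]{CM1}.

\begin{corollary}
The $n$-fold cyclic branched covering of a torus knot or of a 2-bridge
knot has a geometric cyclic presentation on $n$ generators.
\end{corollary}

The proof of the theorem is now complete. We add that the handles also
give the defining word, and it is only here that the monodromy is
needed.

Take a base point $*\in B-A$, a meridian loop $m\subset B-A$, and a
loop $a\subset T-A$ that runs once forward through $H$ and otherwise
stays in $B$. These loops freely generate $\pi_1(T-A,*)$, so $c$ is
freely homotopic in $T-A$ to a word $r(a,m)$. Let $*_i$ be the point
over $*$ from which the lift of $a$ runs through $H_i$; then
$\Psi(*_i)=*_{i+1}$. The {\it monodromy\/} $\omega(u)\in\Z_n$ of a loop
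$u$ is defined by requiring that its lift from $*_i$ end at
$*_{i+\omega(u)}$. We may choose $\Psi$ so that $\omega(m)=1$.

\begin{proposition}\label{word}
We have $\pi_1(M)\cong G_n(w)$, where $w$ is obtained from $r(a,m)$ by
erasing the letters $m^{\pm1}$ and making the replacements
$$a\mapsto x_{1+\omega(u)},\qquad
a^{-1}\mapsto x_{1+\omega(ua^{-1})}^{-1}.$$
Here $u$ is the part of $r(a,m)$ preceding the letter being replaced.
\end{proposition}
\begin{proof}
The lift of $r(a,m)$ from $*_1$ is a loop freely homotopic in $Y$ to
some $c_k$. After $u$ it has reached $*_{1+\omega(u)}$. From there, a
letter $m^{\pm1}$ lifts into the ball $f^{-1}(B)$, a letter $a$ runs
forward through $H_{1+\omega(u)}$, and a letter $a^{-1}$ runs backward
through $H_{1+\omega(ua^{-1})}$. So $w$ is conjugate to $r_k$.
\end{proof}

This is Reidemeister--Schreier rewriting, and it gives the word of
\cite[Theorem 7]{CM1} with no preliminary change of generator.

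\bigskip

\noindent{\bf Example.} For the trefoil one may take
$r=a^3ma^{-1}ma^{-1}$ (see \cite[Proposition 3]{CM1}). From
$\omega(r)=0$ we get $\omega(a)=-2$, and so
$w=x_1x_{-1}x_{-3}x_{-2}^{-1}x_1^{-1}$. After cyclic reduction and the
relabelling $x_i\mapsto x_{-i}$, this is the Sieradski word
$x_1x_3x_2^{-1}$.

\bigskip

\noindent\textit{Remark 1.} Step (c) of the Introduction, which the
proof above avoids, is not a formality. Suppose that $n>1$ and
$\omega(a)=0$, as for the trivial knot in $\S^3$ with $r=a$. The loop
$a^2ma^{-1}m^{-1}$ generates $\pi_1(T)$ and has zero monodromy. But its
lifts are the elements $x_i^2x_{i+1}^{-1}$, and they do not generate
$\pi_1(Y)$: they all lie in the kernel of the epimorphism
$\pi_1(Y)\to\Z_{2^n-1}$ given by $x_i\mapsto2^i$. The loop used in the
algorithm of \cite{CM1} does lift to a basis, but this takes a further
argument.

\medskip

\noindent\textit{Remark 2.} The proofs of Propositions \ref{form} and
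\ref{lift} and of Theorem \ref{main} apply unchanged when $T$ and $T'$
are balls with $g$ handles, each handle lifting to a cycle of $n$. This
gives the genus $gn$ splitting and the $g$-word cyclic presentation of
\cite[Theorem 8]{CMV} for $(g,1)$-knots.

\end{document}
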